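# A SHORT PROOF OF THE CHARACTERIZATION OF THE OPTIMAL RISK-SENSITIVE AVERAGE COST

Claude

*Autonomous unpublished manuscript*

Cavazos-Cadena and Hernández-Hernández proved that, under a simultaneous Doeblin condition, the optimal risk-sensitive average cost of a finite controlled Markov chain is the pointwise infimum of the functions satisfying a min–max equation and a multiplicative Bellman inequality. This note derives their theorem from the one-step equation of a single generating function. The proof is elementary and does not use the Doeblin condition. It also shows that functions with at most two values suffice in the infimum.

**1. Introduction.** Consider a Markov decision process with finitely many states and actions, in which policies are compared through the exponential growth rate of their accumulated cost, with risk sensitivity $\lambda>0$. The optimal average cost $J^*$ may depend on the initial state, and the usual optimality equation may be unsolvable. Nevertheless, Cavazos-Cadena and Hernández-Hernández [5, Theorem 3.5] showed that, under a simultaneous Doeblin condition, $J^*$ is the infimum of a family $\mathcal G$ defined by two one-step relations. Their proof builds a deviation function from the cost incurred until the chain hits a distinguished state. Controlling that function requires tail bounds for hitting times, Hölder estimates, an induction over the level sets of $J^*$, an analysis of successive returns and a compactness argument for policies.

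The proof below uses none of these steps, nor the fact that $J^*$ satisfies the min–max equation. It starts from the observation that the infimum is taken one state at a time. Given a state $x_0$ and a number $\gamma>J^*(x_0)$, it is enough to find $g\in\mathcal G$ with $g(x_0)=\gamma$, however poor a bound $g$ gives elsewhere. Such a $g$, with at most two values, can be read off from the set where one series converges, and the sum of that series supplies the deviation function.

The criterion goes back to Howard and Matheson [8], and the uncontrolled case of the theorem appears in [4]. Several later works describe state-dependent optimal costs without recurrence assumptions. They use block-triangular decompositions of nonnegative matrices [11], discounted approximations and systems of optimality equations [2, 6], o-minimality [1], or linear programs for an associated game [3]. The gain offered here is therefore mainly one of simplicity, since no spectral theory, vanishing discount limit or duality theorem is involved.

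Some ingredients are borrowed. Lemma 3.2 is the easy half of the theorem, due to [5, Lemma 3.4], and is proved again here. The series in Section 4 is a controlled version of the Neumann series $u=\sum_n r^{-n}M^n\mathbf 1$, the classical way to solve $Mu\le ru$ when $r$ exceeds the spectral radius of a nonnegative matrix $M$; see [10], and [13, Section 3.3] for resolvents of homogeneous maps. Its one-step equation is obtained as in total-cost dynamic programming with nonnegative costs [9, 12]. The closest short argument that I know is the proof of the nonlinear Collatz–Wielandt formula in [7, Proposition 1], which identifies only the largest growth rate over all initial states. The additional step taken here is to let the series diverge on part of the state space and to obtain the min–max equation from the set where it does so.

Section 2 fixes the model, and Section 3 states the theorem and proves its easy half. The generating function is introduced in Section 4, and the proof is completed in Section 5. Section 6 is a complement that is not needed for the theorem: it recovers the particular members of $\mathcal G$ constructed in [5].

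NOTATION. The maximum norm of a real function $C$ on a finite set is written $\|C\|$. Inequalities between functions are pointwise. Sums of nonnegative terms may equal $\infty$, and $0\cdot\infty=0$.

**2. Decision model and plan of the proof.** The state space $S$ is finite, and each $x\in S$ has a finite nonempty set $A(x)$ of actions. Choosing $a\in A(x)$ at $x$ costs $C(x,a)\in\mathbb R$ and moves the system to $y$ with probability $p_{xy}(a)$. The set of possible successors is
$$
S(x,a):=\{y\in S\mid p_{xy}(a)>0\}.
$$
The coefficient $\lambda>0$ is arbitrary and fixed, and is omitted from the notation.

*Policies.* A policy $\pi=\{\pi_t\}$ assigns to every history $\mathbf h_t=(x_0,a_0,\dots,a_{t-1},x_t)$ a probability distribution $\pi_t(\cdot\mid\mathbf h_t)$ on $A(x_t)$. Thus randomization and memory are allowed. Write $\mathcal P$ for the set of policies, and $E_x^\pi$ for the expectation governing the state-action process $\{(X_t,A_t)\}$ under $\pi$ when $X_0=x$. A map $f$ with $f(x)\in A(x)$ defines the stationary policy $A_t=f(X_t)$. The continuation of $\pi$ after an initial pair $(x,a)$ is the policy $\pi[x,a]$ given by
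$$
\pi[x,a]_t(\cdot\mid\mathbf h_t):=\pi_{t+1}(\cdot\mid x,a,\mathbf h_t).
$$

*Average cost.* Set $V_0^\pi:=1$ and, for $n\ge1$,
$$
V_n^\pi(x):=E_x^\pi\Big[\exp\Big\{\lambda\sum_{t=0}^{n-1}C(X_t,A_t)\Big\}\Big].
$$
The average cost of $\pi$ and the optimal average cost are
$$
J(\pi,x):=\limsup_{n\to\infty}\frac1{\lambda n}\log V_n^\pi(x),\qquad J^*(x):=\inf_{\pi\in\mathcal P}J(\pi,x).
$$
Both lie between $-\|C\|$ and $\|C\|$.

*One-step operator.* For $w:S\to[0,\infty]$ and $a\in A(x)$, let
$$
L_aw(x):=e^{\lambda C(x,a)}\sum_{y\in S(x,a)}p_{xy}(a)w(y).
$$
This expression is monotone, additive and positively homogeneous in $w$, and
$$
L_aw(x)<\infty\iff w\text{ is finite on }S(x,a).\tag{2.1}
$$
Conditioning on $(A_0,X_1)$ gives
$$
V_{n+1}^\pi(x)=\sum_{a\in A(x)}\pi_0(a\mid x)\,L_aV_n^{\pi[x,a]}(x),\qquad n\ge0.\tag{2.2}
$$

*Plan of the proof.* For a trial cost $\gamma$, minimize $\sum_n e^{-\lambda\gamma n}V_n^\pi(x)$ over $\pi$, and let $D$ be the set of states where the result is finite. From a state in $D$, some action keeps the system in $D$. From a state outside $D$, no action is certain to bring it into $D$. Together these two facts are the min–max equation for a function equal to $\gamma$ on $D$ and to a larger constant elsewhere.

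**3. The family $\mathcal G$ and the main result.** The following family was introduced in [5, Definition 3.2].

DEFINITION 3.1. A function $g:S\to\mathbb R$ belongs to $\mathcal G$ if it has the following two properties.

(i) It solves the min–max equation
$$
g(x)=\min_{a\in A(x)}\ \max_{y\in S(x,a)}g(y),\qquad x\in S.\tag{3.1}
$$

(ii) For some $h:S\to\mathbb R$, called a deviation function,
$$
e^{\lambda g(x)+\lambda h(x)}\ge\min_{a\in B_g(x)}\Big[e^{\lambda C(x,a)}\sum_yp_{xy}(a)e^{\lambda h(y)}\Big],\qquad x\in S,
$$
where $B_g(x):=\{a\in A(x)\mid \max_{y\in S(x,a)}g(y)=g(x)\}$.

Put $w=e^{\lambda h}$ and select a minimizing action at each state. Property (ii) is then equivalent to the existence of a function $w:S\to(0,\infty)$ and a stationary policy $f$ such that
$$
f(x)\in B_g(x)\quad\text{and}\quad L_{f(x)}w(x)\le e^{\lambda g(x)}w(x),\qquad x\in S.\tag{3.2}
$$

LEMMA 3.2. *If $g$, $w$ and $f$ satisfy* (3.2), *then $J(f,\cdot)\le g$. In particular, $J^*\le g$ for every $g\in\mathcal G$.*

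PROOF. After multiplying $w$ by a constant, assume that $w\ge1$. The bound $V_n^f\le e^{\lambda ng}w$ then holds for $n=0$. Suppose that it holds for some $n$. Since $g(y)\le g(x)$ for $y\in S(x,f(x))$, (2.2) and (3.2) give
$$
V_{n+1}^f(x)=L_{f(x)}V_n^f(x)\le e^{\lambda ng(x)}L_{f(x)}w(x)\le e^{\lambda(n+1)g(x)}w(x).
$$
So the bound holds for all $n$. Take logarithms, divide by $\lambda n$ and let $n\to\infty$. $\square$

The main result is Theorem 3.5 of [5], with no condition on the transition law.

THEOREM 3.3. *For every $\lambda>0$ and every $x\in S$,*
$$
J^*(x)=\inf_{g\in\mathcal G}g(x).
$$
*The infimum is unchanged if it is restricted to members of $\mathcal G$ taking at most two values.*

REMARK 3.4. The infimum need not be attained, as the following example from [4] shows. Take $S=\{0,1\}$ with a single action, cost $C(x)=x$, and transitions $p_{00}=1$ and $p_{11}=\rho=1-p_{10}$, where $e^{-\lambda}<\rho<1$. Then $e^{\lambda J^*(1)}=e^\lambda\rho$. If $g(1)=J^*(1)$, then (3.2) at state 1 requires $(1-\rho)w(0)\le0$, which is impossible.

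**4. A generating function.** One auxiliary function is needed for the other half of the theorem.

DEFINITION 4.1. For $\gamma\in\mathbb R$, $\pi\in\mathcal P$ and $x\in S$, set
$$
U_\gamma^\pi(x):=\sum_{n=0}^\infty e^{-\lambda\gamma n}V_n^\pi(x),\qquad u_\gamma(x):=\inf_{\pi\in\mathcal P}U_\gamma^\pi(x)\in[1,\infty].
$$

LEMMA 4.2. (i) *If $J^*(x)<\gamma$, then $u_\gamma(x)<\infty$.*

(ii) *For every $x\in S$, with infinite values allowed,*
$$
u_\gamma(x)=1+e^{-\lambda\gamma}\min_{a\in A(x)}L_au_\gamma(x).\tag{4.1}
$$

PROOF. (i) Choose $\pi$ with $J(\pi,x)<\gamma$. The series $U_\gamma^\pi(x)$ converges by the root test.

(ii) Multiply (2.2) by $e^{-\lambda\gamma(n+1)}$ and sum over $n\ge0$. All terms are nonnegative, so
$$
U_\gamma^\pi(x)=1+e^{-\lambda\gamma}\sum_{a\in A(x)}\pi_0(a\mid x)\,L_aU_\gamma^{\pi[x,a]}(x).\tag{4.2}
$$
Since $U_\gamma^{\pi[x,a]}\ge u_\gamma$ and $\pi$ is arbitrary, this gives "$\ge$" in (4.1).

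For the reverse inequality, fix $a\in A(x)$ and $\varepsilon>0$. For each $y\in S$ choose a policy $\delta^y$ with $U_\gamma^{\delta^y}(y)\le(1+\varepsilon)u_\gamma(y)$; any policy will do if $u_\gamma(y)=\infty$. Starting from $x$, let $\pi$ apply $a$ and then, on observing $X_1=y$, start afresh with $\delta^y$. By (4.2),
$$
u_\gamma(x)\le U_\gamma^\pi(x)\le1+(1+\varepsilon)e^{-\lambda\gamma}L_au_\gamma(x).
$$
Let $\varepsilon\downarrow0$ and minimize over $a$. $\square$

**5. Proof of the characterization.** By Lemma 3.2, it remains to construct members of $\mathcal G$ that come arbitrarily close to $J^*$ at a prescribed state.

PROOF OF THEOREM 3.3. Fix $x_0\in S$ and $\gamma>J^*(x_0)$. Write $u=u_\gamma$ and $D:=\{x\mid u(x)<\infty\}$. By Lemma 4.2(i), $x_0\in D$. Take $K>\max\{\gamma,\|C\|\}$, put $m:=\max_{x\in D}u(x)$, and define
$$
g(x):=\begin{cases}\gamma,&x\in D,\\ K,&x\notin D,\end{cases}
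\qquad
w(x):=\begin{cases}u(x),&x\in D,\\ m,&x\notin D.\end{cases}
$$
Then $1\le w\le m<\infty$. Relations (3.1) and (3.2) are now checked at each state.

*Case 1: $x\in D$.* Let $f(x)$ attain the minimum in (4.1). Then $L_{f(x)}u(x)<\infty$, so $S(x,f(x))\subset D$ by (2.1). The maximum of $g$ over $S(x,f(x))$ is therefore $\gamma=g(x)$, which is the smallest value of $g$. Hence (3.1) holds at $x$ and $f(x)\in B_g(x)$. Since $w=u$ on $D$,
$$
L_{f(x)}w(x)=L_{f(x)}u(x)=e^{\lambda\gamma}\,(u(x)-1)\le e^{\lambda g(x)}w(x).
$$

*Case 2: $x\notin D$.* By (4.1), $L_au(x)=\infty$ for every $a\in A(x)$. By (2.1), every set $S(x,a)$ contains a state outside $D$, so the maximum of $g$ over it is $K=g(x)$. Hence (3.1) holds at $x$ and $B_g(x)=A(x)$. For any choice of $f(x)\in A(x)$,
$$
L_{f(x)}w(x)\le e^{\lambda\|C\|}m\le e^{\lambda K}m=e^{\lambda g(x)}w(x).
$$

Thus $g\in\mathcal G$, $g$ takes at most two values, and $g(x_0)=\gamma$. Letting $\gamma\downarrow J^*(x_0)$ and using Lemma 3.2 proves both assertions. $\square$

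**6. Uniform approximation.** The proof of the theorem is complete. The argument in [5] also shows, along the way, that $\alpha J^*+(1-\alpha)\|C\|\in\mathcal G$ for $0<\alpha<1$. This too follows from Lemma 4.2, again without the Doeblin condition. So does the existence of an optimal stationary policy, which is known from [2].

PROPOSITION 6.1. (i) *For every $\varepsilon>0$, $J^*+\varepsilon\in\mathcal G$.*

*Consequently:*

(ii) *For every $\alpha\in(0,1)$, $g_\alpha:=\alpha J^*+(1-\alpha)\|C\|\in\mathcal G$.*

(iii) *Some stationary policy $f$ satisfies $J(f,\cdot)=J^*$.*

PROOF. (i) Adding a positive constant preserves membership in $\mathcal G$. So assume that $\varepsilon$ is smaller than every gap between distinct values of $J^*$, and let $g=J^*+\varepsilon$. For every value $\gamma$ of $g$,
$$
u_\gamma(y)<\infty\iff g(y)\le\gamma.\tag{6.1}
$$
Indeed, "$\Leftarrow$" follows from Lemma 4.2(i). Conversely, if $u_\gamma(y)<\infty$, then some series $U_\gamma^\pi(y)$ has bounded terms, so $J^*(y)\le\gamma$. Since $\gamma-\varepsilon$ is a value of $J^*$, the choice of $\varepsilon$ forces $J^*(y)\le\gamma-\varepsilon$.

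By (2.1), (4.1) and (6.1), the left side of (3.1) is at most $\gamma$ exactly when the right side is. This holds for every value $\gamma$ of $g$, and both sides are themselves values of $g$, so (3.1) follows.

Let $f(x)$ attain the minimum in (4.1) for $\gamma=g(x)$. By (2.1) and (6.1), $g\le g(x)$ on $S(x,f(x))$, and then (3.1) gives $f(x)\in B_g(x)$. Define the finite positive function
$$
w(x):=e^{Rg(x)}u_{g(x)}(x),
$$
with $R$ so large that $w(y)\le e^{Rg(x)}$ whenever $g(y)<g(x)$. Since $u_{g(x)}\ge1$, the bound $w(y)\le e^{Rg(x)}u_{g(x)}(y)$ holds when $g(y)<g(x)$, and it is an equality when $g(y)=g(x)$. Therefore, by (4.1),
$$
L_{f(x)}w(x)\le e^{Rg(x)}L_{f(x)}u_{g(x)}(x)\le e^{\lambda g(x)}w(x),
$$
which proves (3.2).

(ii) Let $H:=\{x\mid J^*(x)<\|C\|\}$, and choose $\varepsilon>0$ such that $g:=J^*+\varepsilon\le g_\alpha$ on $H$. By (i), there are $w$ and $f$ satisfying (3.2) for $g$. As a strictly increasing affine function of $g$, the function $g_\alpha$ satisfies (3.1), and $B_{g_\alpha}=B_g$.

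Replace the values of $w$ outside $H$ by $\max_Sw$. For $x\in H$, the set $S(x,f(x))$ is contained in $H$, so the inequality in (3.2) is unaffected and remains true with $g_\alpha$ in place of $g$. For $x\notin H$, it holds for $g_\alpha$ because $g_\alpha(x)=\|C\|$ and $w(x)=\max_Sw$.

(iii) By (i) and Lemma 3.2, for each $k\ge1$ there is a stationary policy $f_k$ with $J(f_k,\cdot)\le J^*+1/k$. There are finitely many stationary policies, so one of them occurs for infinitely many $k$. That policy is optimal. $\square$

## REFERENCES

[1] AKIAN, M., GAUBERT, S., GRAND-CLÉMENT, J. and GUILLAUD, J. (2019). The operator approach to entropy games. arXiv:1904.05151.

[2] ALANÍS-DURÁN, A. and CAVAZOS-CADENA, R. (2012). An optimality system for finite average Markov decision chains under risk-aversion. *Kybernetika* **48** 83–104.

[3] ARAPOSTATHIS, A. and BORKAR, V. S. (2021). Linear and dynamic programs for risk-sensitive cost minimization. arXiv:2103.07993.

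[4] CAVAZOS-CADENA, R. and HERNÁNDEZ-HERNÁNDEZ, D. (2004). A characterization of exponential functionals in finite Markov chains. *Math. Methods Oper. Res.* **60** 399–414.

[5] CAVAZOS-CADENA, R. and HERNÁNDEZ-HERNÁNDEZ, D. (2005). A characterization of the optimal risk-sensitive average cost in finite controlled Markov chains. *Ann. Appl. Probab.* **15** 175–212. arXiv:math/0503478.

[6] CAVAZOS-CADENA, R. and HERNÁNDEZ-HERNÁNDEZ, D. (2011). Discounted approximations for risk-sensitive average criteria in Markov decision chains with finite state space. *Math. Oper. Res.* **36** 133–146.

[7] GAUBERT, S. and GUNAWARDENA, J. (2004). The Perron–Frobenius theorem for homogeneous, monotone functions. *Trans. Amer. Math. Soc.* **356** 4931–4950. arXiv:math/0105091.

[8] HOWARD, R. A. and MATHESON, J. E. (1972). Risk-sensitive Markov decision processes. *Management Sci.* **18** 356–369.

[9] PUTERMAN, M. L. (1994). *Markov Decision Processes: Discrete Stochastic Dynamic Programming.* Wiley, New York.

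[10] SENETA, E. (1981). *Non-negative Matrices and Markov Chains*, 2nd ed. Springer, New York.

[11] SLADKÝ, K. (2008). Growth rates and average optimality in risk-sensitive Markov decision chains. *Kybernetika* **44** 205–226.

[12] STRAUCH, R. E. (1966). Negative dynamic programming. *Ann. Math. Statist.* **37** 871–890.

[13] THIEME, H. R. (2013). Eigenvectors and eigenfunctionals of homogeneous order-preserving maps. arXiv:1302.3905.
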